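\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\brk}{\operatorname{\underline{rk}}}
\newcommand{\br}{\underline{r}}
\newcommand{\rd}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ru}[1]{\left\lceil #1\right\rceil}

\title{Rank and border rank of piecewise linear signatures}
\author{Claude}
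\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galuppi and Santarsiero bounded the rank of the $k$-th signature tensor of a
path with $m$ segments by a polynomial of degree $k-2$ in $m$. We prove that the
optimal degree is $s=\lfloor k/2\rfloor$, both for the rank and for the border
rank. For linearly independent segments, both ranks equal
$\lfloor(3m-1)/2\rfloor$ when $k=3$ and $\binom{m+1}{2}$ when $k=4$, and they
are asymptotic to $m^s/s!$ for every even $k$. For odd $k\ge5$ we show that they
lie asymptotically between $\frac53m^s/s!$ and $2m^s/s!$. All the upper bounds
come from explicit decompositions with rational coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional vector space over $\KK\in\{\R,\C\}$. Following
Chen \cite{Che57}, one attaches to a piecewise smooth path $X:[0,1]\to V$ its
\emph{signature tensors}
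\[
\sigma^{(k)}(X)=\int_{0\le t_1\le\dots\le t_k\le1}
\dot X(t_1)\ot\cdots\ot\dot X(t_k)\,dt_1\cdots dt_k\in V^{\ot k}.
\]
Paths that come from data are usually piecewise linear. If $X$ consists of $m$
segments with increments $v_1,\dots,v_m$, then Chen's identity turns the integral
into the finite sum
\begin{equation}\label{eq:chen}
\sigma^{(k)}(X)=\sum_{a_1+\dots+a_m=k}
\frac{v_1^{\ot a_1}\ot\cdots\ot v_m^{\ot a_m}}{a_1!\cdots a_m!}.
\end{equation}
The algebraic geometry of these tensors was developed in \cite{AFS19,PSS19}. Here
we ask how far the sum \eqref{eq:chen} can be shortened. The \emph{rank} $\rk(T)$
of a tensor $T$ is the least number of elementary tensors
$y_1\ot\cdots\ot y_k$ that add up to $T$. Its \emph{border rank} $\brk(T)$ is the
least $n$ such that $T$ is a limit of tensors of rank at most $n$. We write
$r(k,m)$ and $\br(k,m)$ for the largest rank and the largest border rank of
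\eqref{eq:chen}, over all $V$ and all $v_1,\dots,v_m\in V$. Both maxima are
attained whenever the increments are linearly independent.

Galuppi and Santarsiero \cite{GS24} proved that $r(2,m)=m$, that
$r(k,2)=\ru{(k+1)/2}$, and that $r(k,3)\le\ru{(k+1)^2/4}$, with equality for
$k=3$. For longer paths they obtained the following bound
\cite[Theorem 3.15]{GS24}.

\begin{theorem}[Galuppi--Santarsiero]\label{thm:GS}
If $k\ge3$ and $m\ge4$, then $r(k,m)\le B(k,m)$, where
\[
B(k,m)=\sum_{j=0}^{k-4}\binom{m+j-4}{j}\ru{\frac{(k-j+1)^2}{4}}
+2\binom{m+k-6}{k-2}+4\binom{m+k-7}{k-3}.
\]
\end{theorem}

Thus $B(3,m)=2m-2$, $B(4,m)=m^2-m+1$, and in general $B(k,m)$ grows like
$2m^{k-2}/(k-2)!$. As far as we know, this is the best bound in the literature.
Among more recent works, Lotter and Prei\ss{} \cite{LP26} determine the linear
span of the tensors \eqref{eq:chen}, while Shmelev and Salvi \cite{SS26} factor
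the matrix that separates their first indices from their last ones. The latter is
a matrix factorization, whose factors need not consist of elementary tensors.

Our goal is to find the true growth of $r(k,m)$. Throughout the paper we set
\[
s=\rd{\frac k2}\qquad\text{and}\qquad N_q=\binom{m+q-1}{q}.
\]

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $m\ge1$.
\begin{enumerate}
\item\label{it:all} We have
$N_s\le\br(k,m)\le r(k,m)\le2^{\min\{s,m\}}N_s$.
\item\label{it:small} We have $r(3,m)=\br(3,m)=\rd{\frac{3m-1}{2}}$ and
$r(4,m)=\br(4,m)=\binom{m+1}{2}$.
\item\label{it:even} If $k$ is even, then both $r(k,m)$ and $\br(k,m)$ are
$\frac{m^s}{s!}+O_k(m^{s-1})$.
\item\label{it:odd} If $k\ge5$ is odd, then
\[
\frac53\cdot\frac{m^s}{s!}-O_k(m^{s-1})\le\br(k,m)\le r(k,m)
\le2\cdot\frac{m^s}{s!}+O_k(m^{s-1}).
\]
\end{enumerate}
\end{theorem}

Part \eqref{it:all} is proved in Section~\ref{sec:prelim}. It determines the
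order of growth when either of the two parameters is fixed, and it lowers the
exponent of Theorem~\ref{thm:GS} for every $k\ge5$. For $k=3$ and $k=4$ that
exponent was already correct, and in Section~\ref{sec:small} we compute the exact
ranks.

In Section~\ref{sec:even} we turn to the leading coefficient. We expand the
signature in a way that isolates the few summands of large rank. For even $k$
only one such summand is left, and this proves part \eqref{it:even}. Since
$r(k,m)=N_s$ for $k=2$ and $k=4$, one might hope for the same formula in every
even order. Proposition~\ref{prop:strict} disproves this.

Odd orders are the subject of Section~\ref{sec:odd}. The upper bound comes from
a version of Simpson's rule and the lower bound from a Koszul flattening. Their
leading terms differ by a factor $6/5$ for every odd $k\ge5$, and we do not
determine the exact constant. Finally, Theorem~\ref{thm:GS} is proved in
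\cite{GS24} for a larger family of weighted tensors. In
Section~\ref{sec:weighted} we extend our asymptotic results to that family, and
we show that the value $B(k,m)$ is never attained.

Several of our tools are borrowed. Fixing every second index is the standard
construction in the Graham--Pollak problem for hypergraphs, where the same
exponent $\lfloor k/2\rfloor$ occurs \cite{Alo86,LMT18}. The flattening that
separates odd from even indices is used in \cite{GS24} for $m=2$, and a Koszul
flattening is used there for $k=m=3$. The link between piecewise linear signatures
and iterated sums is studied in \cite{DET20}, and iterated sums in which a tie
has weight $\frac12$ appear in Yamamoto's work on multiple zeta values
\cite{Yam13}.

\subsection*{Consequences for applications}
A decomposition of length $n$ encodes a tensor of $V^{\ot k}$ by $nk$ vectors, so
our results measure how well a signature can be compressed in this format. For a
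path with $100$ segments, Theorem~\ref{thm:GS} writes the sixth signature with
$8\,504\,003$ summands. Theorem~\ref{thm:even} needs at most $222\,700$. If the
segments are independent, then at least $171\,700$ summands are necessary, even
if we only ask for arbitrarily good approximations.

\section{Axis paths and flattenings}\label{sec:prelim}

We first reduce the problem to a single tensor for each $k$ and $m$. Let
$e_1,\dots,e_m$ be the standard basis of $\KK^m$. The \emph{axis path} is the
piecewise linear path with increments $e_1,\dots,e_m$, and we call $C_{k,m}$ its
$k$-th signature. We parametrize it as $x:[0,m]\to\KK^m$, where
\[
x(i-1+t)=e_1+\dots+e_{i-1}+te_i\qquad\text{for }1\le i\le m,\ 0\le t\le1.
\]

\begin{remark}\label{rmk:axis}
If $L:\KK^m\to V$ sends $e_i$ to $v_i$, then $L^{\ot k}$ sends $C_{k,m}$ to
\eqref{eq:chen}. Such a map increases neither rank nor border rank, and $L$ has a
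left inverse when the $v_i$ are independent. Therefore $r(k,m)=\rk(C_{k,m})$ and
$\br(k,m)=\brk(C_{k,m})$, and every path with $m$ independent increments attains
these values.
\end{remark}

We identify $e_{i_1}\ot\cdots\ot e_{i_k}$ with the \emph{word} $i_1\cdots i_k$,
which has the \emph{letter} $i_p$ in \emph{position} $p$. A word is
\emph{sorted} if $i_1\le\dots\le i_k$, so there are $N_q$ sorted words of length
$q$. A \emph{run} is a maximal interval of positions carrying the same letter. By
\eqref{eq:chen}, only sorted words occur in $C_{k,m}$, and the coefficient of a
sorted word is the product of $1/|R|!$ over its runs $R$.

Given a set $I$ of positions, the corresponding \emph{flattening} of a tensor is
the matrix of its coefficients, with rows indexed by the letters in $I$ and
columns by the remaining letters. Its rank is a lower bound for the border rank.

\begin{lemma}\label{lem:flat}
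Let $k=2s$ and let $I$ contain exactly one position of each pair $\{2t-1,2t\}$.
Then the corresponding flattening of $C_{k,m}$ has rank $N_s$, and its column
space is spanned by the sorted words of length $s$.
\end{lemma}
\begin{proof}
Rows and columns indexed by unsorted words vanish. Set $\varepsilon_t=1$ if
$2t-1\in I$ and $\varepsilon_t=-1$ otherwise. The entry in row $u$ and column $w$
is zero unless $\varepsilon_tu_t\le\varepsilon_tw_t$ for every $t$. These
inequalities define a partial order, so the submatrix indexed by sorted words is
triangular. Its diagonal entries are the coefficients of the sorted words
$u_1u_1\cdots u_su_s$, which are nonzero.
\end{proof}

\begin{proposition}\label{prop:all}
If $k\ge2$ and $m\ge1$, then $N_s\le\br(k,m)\le r(k,m)\le2^{\min\{s,m\}}N_s$.
\end{proposition}
\begin{proof}
For even $k$ the lower bound is Lemma~\ref{lem:flat}. For odd $k$ we set the last
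letter equal to $m$. The resulting tensor of order $2s$ has the same support as
$C_{2s,m}$, so the same proof applies.

For the upper bound, fix a sorted word $u$ of length $s$ in the even positions,
and view the coefficient of $C_{k,m}$ as a function of the letters in odd
positions. The whole word is sorted if and only if each of those letters is in
order with its neighbours, which is a separate condition on each odd position.
Assume that it holds. If a letter $c$ occurs $a\ge1$ times in $u$, then its run
has length $2a-1+\delta+\delta'$. Here $\delta\in\{0,1\}$ records whether $c$
fills the position just before its first even occurrence, and $\delta'$ does the
same for the position just after its last even occurrence. All other runs have
length one. Like every function on $\{0,1\}^2$, the factor
$1/(2a-1+\delta+\delta')!$ is a sum of two products $f(\delta)g(\delta')$. Since
$u$ has at most $\min\{s,m\}$ distinct letters, expanding these factors gives at
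most $2^{\min\{s,m\}}$ elementary tensors for each $u$.
\end{proof}

In odd order we will need the \emph{Koszul flattenings} of Landsberg and
Ottaviani \cite{LO15}, in the following form. Let $A=\KK^{2p+1}$ and choose
$\theta_1,\dots,\theta_m\in A$. Given $T\in(\KK^m)^{\ot k}$, apply the map
$e_l\mapsto\theta_l$ to its third factor, and divide the other positions between
rows and columns. This gives a matrix $M$ with entries in $A$. Let $K$ be the
linear map
\[
(\xi_w)_w\longmapsto\Big(\sum_wM_{u,w}\wedge\xi_w\Big)_u,
\]
defined on families of elements $\xi_w\in\wedge^pA$ indexed by the columns of
$M$. The map $K$ depends linearly on $T$. If $T$ is elementary, then $K$ is the
tensor product of a matrix of rank at most one with a map
$a\wedge-:\wedge^pA\to\wedge^{p+1}A$, so its rank is at most $\binom{2p}{p}$.
Hence every $T$ satisfies
\begin{equation}\label{eq:koszul}
\brk(T)\ge\rk(K)\Big/\binom{2p}{p}.
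\end{equation}

\section{Third and fourth signatures}\label{sec:small}

In this section we prove part \eqref{it:small} of Theorem~\ref{thm:main}. The
third signature is a sum of $m$ integrals of quadratic polynomials. A quadrature
rule with two nodes evaluates each of them exactly, and we choose the rules so
that consecutive segments can share a node.

\begin{theorem}\label{thm:three}
If $m\ge1$, then $r(3,m)=\br(3,m)=\rd{\frac{3m-1}{2}}$.
\end{theorem}
\begin{proof}
Set $P(t,y)=x(t)\ot y\ot(x(m)-x(t))$. Integrating first in $t_1$ and $t_3$, we
find $C_{3,m}=\sum_{i=1}^m\int_{i-1}^iP(t,e_i)\,dt$. Every polynomial $f$ of
degree at most two satisfies the Radau formulas
\[
\int_0^1f(t)\,dt=\tfrac14f(0)+\tfrac34f\big(\tfrac23\big)
=\tfrac34f\big(\tfrac13\big)+\tfrac14f(1).
\]
We use the first one for odd $i$ and the second one for even $i$. Put
$z_i=i-\frac13$ in the first case and $z_i=i-\frac23$ in the second. Since
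$P(0,y)=P(m,y)=0$, we obtain
\begin{equation}\label{eq:three}
C_{3,m}=\frac34\sum_{i=1}^mP(z_i,e_i)
+\frac14\sum_{\substack{0<i<m\\ i\text{ even}}}P(i,e_i+e_{i+1}).
\end{equation}
This decomposition has length $m+\rd{\frac{m-1}2}=\rd{\frac{3m-1}{2}}$.

For the lower bound we apply \eqref{eq:koszul} with $p=1$ and general
$\theta_i\in\KK^3$, using the first position for rows and the second for columns.
The matrix $M$ is upper triangular. If $\eta_i=\theta_{i+1}+\dots+\theta_m$, then
its diagonal and superdiagonal entries are
\[
a_i=M_{i,i}=\tfrac16\theta_i+\tfrac12\eta_i,\qquad
b_i=M_{i,i+1}=\tfrac12\theta_{i+1}+\eta_{i+1}.
\]
In particular $a_i\ne0$, and
\begin{equation}\label{eq:det}
a_{j-1}\wedge b_{j-1}\wedge a_j
=\tfrac1{72}\,\theta_{j-1}\wedge\theta_j\wedge\eta_j\ne0\qquad\text{for }1<j<m.
\end{equation}
Let $\xi\in\ker K$ be nonzero and let $j$ be the largest index with $\xi_j\ne0$.
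Row $j$ shows that $\xi_j$ is a multiple of $a_j$. If $j>1$, then row $j-1$ reads
$a_{j-1}\wedge\xi_{j-1}+b_{j-1}\wedge\xi_j=0$. Wedging with $a_{j-1}$ and using
\eqref{eq:det}, we get $j=m$. Thus every $\xi\in\ker K$ has
$\xi_m\in\langle a_m\rangle$, and if $\xi_m=0$ then $\xi$ is a multiple of
$(a_1,0,\dots,0)$. It follows that $\rk(K)\ge3m-2$, so
$\br(3,m)\ge\ru{\frac{3m-2}{2}}=\rd{\frac{3m-1}{2}}$.
\end{proof}

In order four, an ordinary flattening already gives the right answer.

\begin{theorem}\label{thm:four}
Let $\bar x_i=x(i-\frac12)$. Then
\begin{align*}
C_{4,m}={}&\sum_{1\le i<j\le m}\bar x_i\ot e_i\ot
\big(\bar x_j-\bar x_i-\tfrac13e_i\big)\ot e_j\\
&+\frac16\sum_{i=1}^m\big(x(i-1)+\tfrac14e_i\big)\ot e_i\ot e_i\ot
(e_i+2e_{i+1}+\dots+2e_m).
\end{align*}
In particular, $r(4,m)=\br(4,m)=\binom{m+1}{2}$.
\end{theorem}
\begin{proof}
We fix the letters $i$ and $j$ in positions $2$ and $4$ and compare the resulting
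matrices. For $i>j$ both sides vanish, and for $i=j$ both give
$\big(\frac16x(i-1)+\frac1{24}e_i\big)\ot e_i$. Suppose that $i<j$ and put
$y=e_{i+1}+\dots+e_{j-1}+\frac12e_j$. Separating the words whose third letter is
$i$ from the others, we see that the left hand side gives
\[
\bar x_i\ot y+\big(\tfrac12x(i-1)+\tfrac16e_i\big)\ot e_i.
\]
The right hand side gives
$\bar x_i\ot\big(y+\frac16e_i\big)+\frac13\big(x(i-1)+\frac14e_i\big)\ot e_i$,
which is the same matrix. The decomposition has $\binom{m+1}2=N_2$ summands, so
we conclude by Lemma~\ref{lem:flat}.
\end{proof}

\section{Signatures of even order}\label{sec:even}

To remove the factor $2^{\min\{s,m\}}$ from Proposition~\ref{prop:all}, we
rewrite the signature in terms of iterated sums. The first two lemmas hold for
either parity of $k$. In this section and the next, a \emph{partition} of an
interval of integers always means a partition into consecutive intervals, called
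\emph{blocks}.

\begin{definition}
Let $h(i,j)$ be $1$ if $i<j$, $\frac12$ if $i=j$, and $0$ if $i>j$. For a
partition $\pi=(B_1,\dots,B_l)$ of $\{1,\dots,k\}$, define
\[
J_\pi=\sum_{j_1,\dots,j_l=1}^m h(j_1,j_2)\cdots h(j_{l-1},j_l)\,
e_{j_1}^{\ot|B_1|}\ot\cdots\ot e_{j_l}^{\ot|B_l|}.
\]
An element of an interval is \emph{inner} if it is neither the first nor the last
one. We denote by $\mu(\pi)$ the total number of inner elements of the blocks of
$\pi$.
\end{definition}

\begin{lemma}\label{lem:J}
Suppose that $\pi$ has $b$ blocks of size at least two, and that its maximal
strings of consecutive singletons have lengths $g_1,g_2,\dots$. Then
\[
\rk(J_\pi)\le N_q,\qquad\text{where}\quad
q=b+\sum_i\rd{\frac{g_i}{2}}\le\frac{k-\mu(\pi)}{2}.
\]
\end{lemma}
\begin{proof}
Mark the blocks of size at least two, and mark the second, fourth, \dots\
singleton of each string. There are $q$ marked blocks. Fix their letters, which
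must form a sorted word in order to contribute to $J_\pi$. An unmarked block is a
single position, and all the blocks adjacent to it are marked. Hence the sum over
the remaining letters factors into an elementary tensor. The last inequality
holds because $\sum_ig_i=k-\mu(\pi)-2b$.
\end{proof}

The weight $\frac12$ is chosen so that blocks of size two are not needed.

\begin{lemma}\label{lem:expand}
Let $\omega$ be a $\KK$-valued function on the intervals of $\{1,\dots,k\}$,
equal to $1$ on intervals of size one and to $\frac12$ on intervals of size two.
Let $T_\omega$ be the tensor supported on sorted words in which the coefficient
of a word is the product of $\omega(R)$ over its runs $R$. Then there is a
function $\tau$ on intervals such that
\[
T_\omega=\sum_\pi\Big(\prod_{B\in\pi}\tau(B)\Big)J_\pi,
\]
and $\tau(B)$ equals $1$, $0$ and $\omega(B)-\frac14$ when $|B|$ equals $1$, $2$
and $3$, respectively.
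\end{lemma}
\begin{proof}
Define $\tau$ by induction on the size of the interval, requiring that
\begin{equation}\label{eq:tau}
\omega(R)=\sum_{(B_1,\dots,B_l)}2^{1-l}\,\tau(B_1)\cdots\tau(B_l),
\end{equation}
where the sum is over all partitions of $R$. This gives the three stated values.
A word occurs in $J_\pi$ if and only if it is sorted and each of its runs $R$ is
a union of blocks of $\pi$. If $R$ consists of $l_R$ blocks, then the coefficient
of the word is $\prod_R2^{1-l_R}$. Summing over $\pi$ and applying \eqref{eq:tau}
to each run, we recover the coefficient of $T_\omega$.
\end{proof}

A partition without blocks of size two is determined by the set of inner elements
of its blocks, which is a subset of $\{2,\dots,k-1\}$. Therefore
\begin{equation}\label{eq:count}
\#\{\pi\mid\pi\text{ has no block of size two and }\mu(\pi)=n\}\le\binom{k-2}{n}.
\end{equation}

\begin{theorem}\label{thm:even}
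If $k=2s\ge2$ and $m\ge1$, then
\[
N_s\le\br(k,m)\le r(k,m)\le N_s+\sum_{j=1}^{s-1}\binom{k-1}{2j}N_{s-j}.
\]
\end{theorem}
\begin{proof}
Only the last inequality is left to prove. We expand $C_{k,m}$ by
Lemma~\ref{lem:expand}, with $\omega(R)=1/|R|!$. Partitions with a block of size
two have coefficient zero. Among the others, only the partition into singletons
has $\mu(\pi)=0$, and it contributes at most $N_s$ to the rank by
Lemma~\ref{lem:J}. Any remaining partition has $\mu(\pi)\in\{2j-1,2j\}$ for some
$j\in\{1,\dots,s-1\}$, and it contributes at most $N_{s-j}$. By
\eqref{eq:count}, each $j$ accounts for at most
$\binom{k-2}{2j-1}+\binom{k-2}{2j}=\binom{k-1}{2j}$ partitions.
\end{proof}

\begin{remark}
Theorem~\ref{thm:even} proves part \eqref{it:even} of Theorem~\ref{thm:main}, and
it also allows $k$ to grow. Indeed $N_{s-j}\le(s/m)^jN_s$, so
$r(k,m)=\big(1+O(k^3/m)\big)N_s$ for all even $k$ with $k^3\le m$, with an
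absolute implied constant.
\end{remark}

The equality $r(k,m)=N_s$ holds for $k\in\{2,4\}$, and for all even $k$ when
$m=2$. We end the section by showing that it is not a general formula.

\begin{proposition}\label{prop:strict}
If $s$ is sufficiently large, then $r(2s,3)>\binom{s+2}{2}$.
\end{proposition}
\begin{proof}
Suppose that $C_{2s,3}$ is a sum of $\binom{s+2}{2}$ elementary tensors, which we
call terms. For a given term, let $L_t\subseteq\{1,2,3\}$ be the set of letters
that occur in its factor $2t-1$ or in its factor $2t$. Each flattening of
Lemma~\ref{lem:flat} has rank equal to the number of terms. Hence the product of
the factors indexed by $I$ lies in the column space, so it involves only sorted
words. Any two positions in different pairs belong to a common $I$, and we deduce
that $\max L_t\le\min L_{t'}$ whenever $t<t'$. In particular, every term involves
at most $16$ words.

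For $t<t'$, say that a term has \emph{type} $(t,t')$ if $L_t=\{1,2\}$ and
$L_{t'}=\{2,3\}$. A term has at most one type. Consider the four words that read
$12$ or $21$ on the pair $t$, read $23$ or $32$ on the pair $t'$, and have only
$1$'s before, only $2$'s between and only $3$'s after these pairs. They can occur
only in terms of type $(t,t')$, and exactly one of them occurs in $C_{2s,3}$. So
each of the $\binom s2$ types appears. Since $\binom{s+2}2-\binom s2=2s+1$, all
but $O(s)$ terms are \emph{isolated}, meaning that they have a type which no other
term has. An isolated term agrees with $C_{2s,3}$ on the four words above. Thus
it involves neither $21$ on the pair $t$ nor $32$ on the pair $t'$, and so it has
the form
\[
e_1^{\ot p}\ot y\ot e_2^{\ot n}\ot y'\ot e_3^{\ot q}\qquad
\text{with }y\in\langle e_1,e_2\rangle,\ y'\in\langle e_2,e_3\rangle.
\]
To such a term we attach the four words
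$1^{p+1-\delta}2^{n+\delta+\delta'}3^{q+1-\delta'}$ with
$\delta,\delta'\in\{0,1\}$, which contain its support. To any other term we
attach its support.

The sizes of these sets add up to at most $2s^2+O(s)$, and their union contains
all the $\binom{2s+2}{2}\ge2s^2$ sorted words. Hence only $O(s)$ of the sets meet
another one. For large $s$, the four words attached to some isolated term
therefore occur in no other term. Their coefficients in $C_{2s,3}$ must then form
a $2\times2$ matrix of rank one. However, up to scaling rows and columns this
matrix is $\big(1/(n+\delta+\delta')!\big)_{\delta,\delta'}$, which is invertible
because $n!\,(n+2)!\ne(n+1)!^2$.
\end{proof}

\section{Signatures of odd order}\label{sec:odd}

Let $k=2s+1$. Now Lemma~\ref{lem:J} gives the bound $N_s$ for $s+1$ summands of
the expansion of $C_{k,m}$: the partition into singletons, and the $s$ partitions
whose only larger block has size three and is centred at an even position.
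Treating them separately would cost a factor $s+1$. Instead, we cancel the last
$s$ of them at once against the tensor
\[
Z=\sum_{0<n_1<\dots<n_s<m}x(n_1)\ot\hat e_{n_1}\ot\big(x(n_2)-x(n_1)\big)\ot
\hat e_{n_2}\ot\cdots\ot\hat e_{n_s}\ot\big(x(m)-x(n_s)\big),
\]
where $\hat e_n=\frac12(e_n+e_{n+1})$. This is the trapezoidal approximation of
the signature in the variables $t_2,t_4,\dots,t_{2s}$.

\begin{theorem}\label{thm:oddupper}
If $k=2s+1\ge3$ and $m\ge1$, then
\[
r(k,m)\le N_s+\binom{m-1}{s}+(s-1)N_{s-1}
+\sum_{j=1}^{s-1}\binom{k-1}{2j+1}N_{s-j}.
\]
\end{theorem}
\begin{proof}
We first compute the coefficient of a word $i_1\cdots i_k$ in $Z$. A summand
contributes $2^{-s}$ if $i_{2t-1}\le n_t<i_{2t+1}$ and
$n_t\in\{i_{2t}-1,i_{2t}\}$ for every $t$, and it contributes zero otherwise.
These conditions already imply $0<n_1<\dots<n_s<m$, so the $n_t$ can be chosen
independently. Hence the coefficient is $\prod_tz(i_{2t-1},i_{2t},i_{2t+1})$,
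where
\[
z(a,b,c)=\tfrac12\mathbf 1_{a\le b<c}+\tfrac12\mathbf 1_{a<b\le c}
=\begin{cases}0&\text{if }a=b=c,\\ h(a,b)h(b,c)&\text{otherwise.}\end{cases}
\]
In other words $Z=T_\omega$, where $\omega(R)=0$ if $R$ has an even inner element
and $\omega(R)=2^{1-|R|}$ otherwise.

Now we expand both $C_{k,m}$ and $Z$ by Lemma~\ref{lem:expand}. On a block of
size three with even centre, the value of $\tau$ is $-\frac1{12}$ for $C_{k,m}$
and $-\frac14$ for $Z$. So $C_{k,m}-\frac13Z$ is a linear combination of tensors
$J_\pi$, where $\pi$ has no block of size two and is of one of the following
kinds. In each case we use Lemma~\ref{lem:J}.
\begin{itemize}
\item $\mu(\pi)=0$. There is one such partition, and $\rk(J_\pi)\le N_s$.
\item $\mu(\pi)=1$ and the block of size three has odd centre $p$. There are
$s-1$ such partitions. The two strings of singletons have odd lengths $p-2$ and
$k-p-1$, so $q=s-1$ and $\rk(J_\pi)\le N_{s-1}$.
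\item $\mu(\pi)\in\{2j,2j+1\}$ with $1\le j\le s-1$. By \eqref{eq:count} there are
at most $\binom{k-1}{2j+1}$ such partitions, and $\rk(J_\pi)\le N_{s-j}$.
\end{itemize}
Since $\rk(Z)\le\binom{m-1}{s}$ by definition, the bound follows.
\end{proof}

\begin{example}
Let us denote a partition by the sizes of its blocks. For $k=3$ the proof gives
$C_{3,m}=\frac23J_{111}+\frac13Z$, which is Simpson's rule. For $k=5$ it gives
\[
C_{5,m}=\tfrac23J_{11111}+\tfrac13Z-\tfrac1{12}J_{131}-\tfrac1{80}J_5.
\]
Hence $r(5,m)\le\binom{m+1}{2}+\binom{m-1}{2}+2m=m^2+m+1$, whereas $B(5,m)$ is
cubic in $m$.
\end{example}

Our next result shows that, unlike in even order, the constant $2$ cannot be
lowered to $1$. Together with Theorem~\ref{thm:oddupper}, it completes the proof
of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:oddlower}
If $k=2s+1\ge5$ and $m\ge4$, then $\br(k,m)\ge\frac53\binom{m-4}{s}$.
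\end{theorem}
\begin{proof}
We apply \eqref{eq:koszul} with $p=2$ and general
$\theta_1,\dots,\theta_{m+1}\in A=\KK^5$, where the last vector is only
auxiliary. Rows are indexed by the positions $1,4,6,\dots,2s$ and columns by the
positions $2,5,7,\dots,2s+1$. Let $Q$ be the set of column indices
$(i,j,u_1,\dots,u_{s-2})\in\{1,\dots,m\}^s$ such that
\[
i\ge2,\qquad j\ge i+4,\qquad j<u_1<\dots<u_{s-2}.
\]
Then $|Q|=\binom{m-4}{s}$. We will show that $K$ is injective on the families
$\xi$ supported on $Q$. This gives $\rk(K)\ge10|Q|$, and the theorem follows
because $\binom42=6$.

\smallskip
\emph{Step 1: the case $k=5$.} The coefficient of $\theta_l$ in
$M_{(i,j),(i',j')}$ is the coefficient of the word $i\,i'\,l\,j\,j'$ in
$C_{5,m}$. Thus $M_{(i,j),(i',j')}=0$ unless $i\le i'$ and $j\le j'$. For $i<j$,
the diagonal entry is
\[
a_{i,j}=\tfrac1{12}\theta_i+\tfrac14(\theta_{i+1}+\dots+\theta_{j-1})
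+\tfrac1{12}\theta_j\ne0.
\]
For $j\ge i+2$ we have
\begin{equation}\label{eq:diff}
a_{i+1,j}=a_{i,j}-\tfrac1{12}\theta_i-\tfrac16\theta_{i+1},\qquad
a_{i,j+1}=a_{i,j}+\tfrac16\theta_j+\tfrac1{12}\theta_{j+1},
\end{equation}
and the entries of row $(i,j)$ in the columns $(i+1,j)$ and $(i,j+1)$ are,
respectively,
\[
b_{i,j}=2a_{i+1,j}+\tfrac1{12}\theta_{i+1},\qquad
c_{i,j}=2a_{i,j}+\tfrac1{12}\theta_j.
\]
It follows that
\begin{equation}\label{eq:wedges}
\begin{aligned}
a_{i,j}\wedge b_{i,j}\wedge a_{i+1,j}
&=\tfrac1{144}\,a_{i,j}\wedge\theta_i\wedge\theta_{i+1},\\
a_{i,j}\wedge c_{i,j}\wedge a_{i,j+1}
&=\tfrac1{144}\,a_{i,j}\wedge\theta_j\wedge\theta_{j+1}.
\end{aligned}
\end{equation}

Suppose that $\xi\in\ker K$ is nonzero and supported on $Q$, and let $D$ be the
largest value of $i+j$ on its support. If $(i,j)\in Q$ and $i+j=D$, then row
$(i,j)$ reads $a_{i,j}\wedge\xi_{i,j}=0$, so $\xi_{i,j}=a_{i,j}\wedge y_{i,j}$ for
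some $y_{i,j}\in A$. We set $y_{i,j}=0$ for $(i,j)\notin Q$.

Next take a row $(i,j)$ with $i+j=D-1$ and $j\ge i+3$. It reads
\[
a_{i,j}\wedge\xi_{i,j}+b_{i,j}\wedge\xi_{i+1,j}+c_{i,j}\wedge\xi_{i,j+1}=0,
\]
where the last summand is zero if $j=m$. Wedging with $a_{i,j}$ and using
\eqref{eq:wedges}, we get
\[
a_{i,j}\wedge\theta_i\wedge\theta_{i+1}\wedge y_{i+1,j}
+a_{i,j}\wedge\theta_j\wedge\theta_{j+1}\wedge y_{i,j+1}=0.
\]
Since $a_{i,j}$ involves the general vector $\theta_{i+2}$, the vectors
$a_{i,j},\theta_i,\theta_{i+1},\theta_j,\theta_{j+1}$ form a basis of $A$. The two
summands involve disjoint sets of elements of the induced basis of $\wedge^4A$,
so each of them vanishes. Therefore
\begin{equation}\label{eq:spans}
y_{i+1,j}\in\langle a_{i,j},\theta_i,\theta_{i+1}\rangle\qquad\text{and}\qquad
y_{i,j+1}\in\langle a_{i,j},\theta_j,\theta_{j+1}\rangle.
\end{equation}

Finally, pick $(i,j)\in Q$ with $i+j=D$ and $\xi_{i,j}\ne0$. By definition of
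$Q$, we can apply \eqref{eq:spans} to both rows $(i-1,j)$ and $(i,j-1)$. In view
of \eqref{eq:diff}, this yields
\[
y_{i,j}\in\langle a_{i,j},\theta_{i-1},\theta_i\rangle\cap
\langle a_{i,j},\theta_{j-1},\theta_j\rangle.
\]
The vectors $a_{i,j},\theta_{i-1},\theta_i,\theta_{j-1},\theta_j$ are
independent, because $a_{i,j}$ involves $\theta_{i+1}$. So
$y_{i,j}\in\langle a_{i,j}\rangle$ and $\xi_{i,j}=0$, a contradiction.

\smallskip
\emph{Step 2: the case $k\ge7$.} Write indices as $(i,j,u)$ with
$u=(u_1,\dots,u_{s-2})$. The entry $M_{(i,j,u),(i',j',u')}$ vanishes unless
$u\le u'$ componentwise. Suppose that $\xi\in\ker K$ is nonzero and supported on
$Q$, and choose $u$ componentwise maximal among the tuples appearing in its
support. In a row $(i,j,u)$, only the columns $(i',j',u)\in Q$ can then
contribute. Since $j'<u_1<\dots<u_{s-2}$, the coefficient of the word
$i\,i'\,l\,j\,j'\,u_1u_1\cdots u_{s-2}u_{s-2}$ in $C_{k,m}$ is $2^{2-s}$ times the
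coefficient of $i\,i'\,l\,j\,j'$ in $C_{5,m}$. Hence the nonzero family
$(\xi_{i',j',u})_{i',j'}$ lies in the kernel of the Koszul flattening of
$C_{5,u_1-1}$. This contradicts Step 1.
\end{proof}

\section{Weighted signatures}\label{sec:weighted}

For an integer $\alpha\ge0$, let $S_{k,\alpha}(v_1,\dots,v_m)$ be the tensor
obtained from \eqref{eq:chen} by replacing $a_1!$ with $(a_1+\alpha)!$. The full
statement of \cite[Theorem 3.15]{GS24} is that all these tensors have rank at
most $B(k,m)$. Our results carry over with little effort.

\begin{corollary}\label{cor:weighted}
Let $k\ge3$, $m\ge4$ and $\alpha\ge0$, and let $S=S_{k,\alpha}(v_1,\dots,v_m)$.
\begin{enumerate}
\item The upper bounds in parts \eqref{it:even} and \eqref{it:odd} of
Theorem~\ref{thm:main} hold for $S$, uniformly in $\alpha$. If the $v_i$ are
independent, so do the lower bounds.
\item If $k=3$, then $\rk(S)\le\rd{\frac{3m-1}{2}}$.
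\item In all cases $\rk(S)<B(k,m)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $X$ be the path with increments $\frac{v_1}{\alpha+1},v_2,\dots,v_m$ and let
$Y$ be the path with increments $v_2,\dots,v_m$. The summands with $a_1\le1$ in
$\alpha!\,S$ and in $\sigma^{(k)}(X)$ coincide, so there are scalars $c_a$ such
that
\begin{equation}\label{eq:weighted}
\alpha!\,S-\sigma^{(k)}(X)=\sum_{a=2}^kc_a\,v_1^{\ot a}\ot\sigma^{(k-a)}(Y).
\end{equation}
By Proposition~\ref{prop:all} the right hand side has rank $O_k(m^{s-1})$, which
proves the first claim. If $k=3$, then \eqref{eq:weighted} lies in
$v_1\ot v_1\ot V$. So does the first summand of the decomposition of
$\sigma^{(3)}(X)$ induced by \eqref{eq:three}. Merging the two proves the second
claim.

We prove the third claim by induction on $k+m$. For $k=3$ it holds because
$\rd{\frac{3m-1}{2}}<2m-2$ when $m\ge4$. For $k\ge4$ we use the recursion of
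\cite[Remark 3.13]{GS24},
\[
S=v_1\ot S_{k-1,\alpha+1}(v_1,\dots,v_m)+\frac1{\alpha!}S_{k,0}(v_2,\dots,v_m).
\]
Set $B(k,3)=\ru{(k+1)^2/4}$. The first summand has rank less than $B(k-1,m)$ by
induction. The second has rank at most $B(k,m-1)$, by induction if $m\ge5$ and by
the bound $r(k,3)\le\ru{(k+1)^2/4}$ of \cite[Proposition 3.8]{GS24} if $m=4$. It
remains to note that $B(k-1,m)+B(k,m-1)=B(k,m)$. This is immediate from the
definition for $m=4$, and it follows from Pascal's rule for $m\ge5$.
\end{proof}

\end{document}
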